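\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
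\DeclareMathOperator{\Law}{Law}

\begin{document}
\title{The Markov property of rapidly mixing\\ one-dimensional systems out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the conditional mutual information in the stationary state of a rapidly mixing local jump process in one dimension decays at least like a stretched exponential.
This excludes long-range conditional correlations, as conjectured by Gopalakrishnan.
For Lindbladians we obtain a power law and, under local rapid mixing, an area law without logarithmic correction.
We assume neither detailed balance, frustration freeness, positive rates, nor translation invariance.
The proof rests on an approximate factorisation of the semigroup into two evolutions whose clocks run at slowly varying speeds.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}
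This article is about conditional independence in stationary states of the evolution
\begin{equation}\label{eq:main}
\partial_t\sigma=\cL\sigma,\qquad \cL=\sum_e\cL_e,
\end{equation}
on the cycle $\Lambda=\Z/N\Z$, $N\ge4$.
Each site carries a system with at most $q$ levels, the sum runs over the edges of $\Lambda$, and $\cL_e$ acts on the two endpoints of $e$.
In the \emph{classical case} $\sigma$ is a probability measure and $\cL_e=P_e-\id$, with an arbitrary Markov kernel $P_e$.
In the \emph{quantum case} $\sigma$ is a density matrix and
\begin{equation}\label{eq:lindblad}
\cL_e\sigma=G_e\sigma+\sigma G_e^*+\cJ_e\sigma,
\qquad G_e+G_e^*+\cJ_e^*(1)=0,\qquad \|G_e\|\le\tfrac12,
\end{equation}
with $\cJ_e$ completely positive.
After grouping sites and rescaling time, this covers all jump processes and Lindbladians with finitely many levels per site, finite range and bounded strength.
We regard a classical system as a quantum one, with $G_e=-\frac12$, in which only diagonal states are admitted.

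Let $\rho$ be a stationary state. Writing $\sigma_X$ for the marginal of $\sigma$ on $X\subset\Lambda$, set
\begin{equation}\label{eq:eps}
\eps_X(t)=\sup_\sigma\big\|(\ee^{t\cL}\sigma-\rho)_X\big\|_1,
\end{equation}
the supremum being over all states.
Given $\kappa,\gamma>0$, the system is \emph{rapidly mixing} if $\eps_\Lambda(t)\le N^\kappa\ee^{-\gamma t}$ for all $t\ge0$.
It is \emph{locally rapidly mixing} if $\eps_X(t)\le(2|X|)^\kappa\ee^{-\gamma t}$ whenever $X$ is a union of at most two arcs.
For a homogeneous rule, the first property on cycles of all lengths implies the second, see Remark \ref{rem:local}.

Rapid mixing easily gives decay of correlations in $\rho$.
It is much less clear what it says about \emph{conditional} correlations, as measured by the conditional mutual information
\[
I(A:C|B)=S(\rho_{AB})+S(\rho_{BC})-S(\rho_B)-S(\rho_{ABC}).
\]
Here $S$ is the entropy and juxtaposition of sets means union.
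Conditioning does not respect the finite speed of propagation, and in discrete time there are local dynamics that mix in two steps and for which $I(A:C|B)$ does not decay at all (Example \ref{ex:discrete}).
In continuous time this cannot happen.

\begin{theorem}\label{thm:main}
There exist $K,c>0$, depending only on $q,\kappa,\gamma$, with the following property.
Divide $\Lambda$ into four consecutive nonempty arcs $A,B^1,C,B^2$, and set $B=B^1\cup B^2$ and $r=\min(|B^1|,|B^2|)$.
\begin{enumerate}
\item[(i)] In the classical case
\[
I(A:C|B)\le
\begin{cases}
N^K\exp(-c\,r^{1/13})&\text{under rapid mixing,}\\
K\exp(-c\,r^{1/13})&\text{under local rapid mixing.}
\end{cases}
\]
\item[(ii)] In the quantum case
\[
I(A:C|B)\le
\begin{cases}
K(\log N)^4\,r^{-1/6}&\text{under rapid mixing,}\\
K(\log 2r)^4\,r^{-1/6}&\text{under local rapid mixing.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

There is no restriction on the sizes of $A$ and $C$.
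Taking $r=1$ and using $I(A:BC)\le 4\log q+I(A:C|B)$, one gets an area law.

\begin{corollary}\label{cor:area}
Under local rapid mixing, in either case, the mutual information $I(A:\Lambda\setminus A)$ is bounded over all arcs $A$ by a constant depending only on $q,\kappa,\gamma$.
\end{corollary}

Classical Gibbs measures with finite range interactions are exactly Markov, and approximate versions of this are known for quantum Gibbs states, see \cite{CR} and the references there.
Beyond Gibbs states, the closest result is that of Rosa-Ruiz, Scandi, Capel and Alhambra \cite{RSCA}.
They deduce exponential decay of $I(A:C|B)$ from rapid mixing, in any dimension, for primitive short-range generators that are \emph{frustration free}, meaning that $\cL_e\rho=0$ for every $e$.
Driven systems typically lack this property, and the conclusion depends on it:
Negari, Zou and Hsieh \cite{NZH} constructed rapidly mixing local Lindbladians for which the decay is only algebraic.
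One should therefore not expect more than a power law in (ii).
What rapid mixing alone implies is also asked in \cite{KYL}, and a perturbative discussion can be found in \cite{CG}.

For classical jump processes the situation was expected to be better.
Gopalakrishnan \cite{Gop} exhibited rapidly relaxing Gaussian dynamics with long-range conditional mutual information, and conjectured that no rapidly mixing local jump process with finitely many states per site behaves in this way.
He proved this for a class of binary stationary states that are assumed to have an exact finite hidden Markov representation with strictly positive transition matrix.
Part (i) confirms the conjecture in one dimension, in the sense that both nondecaying and power law tails are excluded.
It does not give purely exponential decay.

As for Corollary \ref{cor:area}, Brand\~ao, Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia \cite{BCLMP} proved an area law with a logarithmic correction for rapidly mixing uniform families that are frustration free or have a pure stationary state.
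They conjectured that these two hypotheses can be dropped.
Rapidly mixing uniform families with unique stationary states are locally rapidly mixing \cite{CLMP}, so the corollary answers this for chains with finite range, and removes the logarithm.

Let us describe where the difficulty lies.
As in \cite{CR,RSCA}, we bound $I(A:C|B)$ by erasing $A$ and repairing the damage with the dynamics, run only in $AB$.
If the generator is frustration free, the truncated dynamics preserves $\rho$.
Otherwise the truncation creates new damage, of order one, at the place where the dynamics is switched off.

We therefore switch it off gradually, letting the speed of the clocks decrease linearly across $B$.
Each of the $r$ sites then contributes an error of order $1/r$, so at first sight nothing is gained.
However, a summation by parts writes the total error as a spatial average of local commutators, and we show that this average obeys a law of large numbers \emph{in trace norm}.
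This is the content of Section \ref{sec:clocks}.
Spreading out a deformation in this way goes back to Mermin and Wagner \cite{MW}.
That small changes of the speed of time are cheap in one dimension was exploited by Mountford \cite{Mou} and by Ram\'irez and Varadhan \cite{RV}, to prove that limit points of particle systems are stationary.

The power law follows rather quickly, see Section \ref{sec:recovery}.
In the classical case we then use it as the input of a second argument, which turns a small error on one block into an error that is exponentially small in the number of blocks.
This is done in Sections \ref{sec:hidden} and \ref{sec:replicas} by exchanging parts of two replicas, in the spirit of van den Berg's disagreement argument \cite{vdB}.

We write $\lesssim$ for an inequality up to a factor depending only on $q$, and in Section \ref{sec:finish} also on $\kappa,\gamma$.
The constants $K,c>0$ have the same dependence and may change from line to line.

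\subsection{Generalisations}
The first two of the following extensions are immediate from the proof. The last two are open.
\begin{itemize}
\item Sites may have a single level. An open chain can therefore be closed to a cycle by an arc of such trivial sites, with $\cL_e=0$ on the new edges, so open chains are covered too.
\item Logarithmic mixing time is not essential.
Suppose $\eps_\Lambda(t_*)\le1/2$ for some $t_*\ge1$, so that $\eps_\Lambda(jt_*)\le2^{1-j}$.
Propositions \ref{prop:power} and \ref{prop:stretched} then bound $I(A:C|B)$ by $K(t_*\log N)^4r^{-1/6}$ in the quantum case and by $N^K\exp\big(-c(r/t_*^{12})^{1/13}\big)$ in the classical case.
\item We have not optimised the exponents. We do not know whether $1/13$ can be replaced by $1$, that is, whether classical systems always have a finite Markov length in the strict sense.
\item The proof uses that one can pass from speed $1$ to speed $0$ with a polynomially small Dirichlet energy. This fails in dimension two and higher, where the conjecture of \cite{Gop} remains open.
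\end{itemize}

\section{Slowly varying clocks}\label{sec:clocks}
In this section we show that the semigroup approximately factorises along a slowly varying partition of unity.
Neither mixing nor stationarity is used here.

\subsection{Formulation}
A \emph{profile} is a function $\lambda$ from the edges of $\Lambda$ to $[0,1]$. We set
\[
\cL_\lambda=\sum_e\lambda_e\cL_e,\qquad \Phi^\lambda_t=\ee^{t\cL_\lambda},\qquad \Phi_t=\ee^{t\cL}.
\]
For a site $x$ we write $x^\pm=\{x,x\pm1\}$ for its two edges, $\bar x=\{x-1,x,x+1\}$, and
\[
a_x=\lambda_{x^-}-\lambda_{x^+},\qquad W=\{x:a_x\ne0\}.
\]
The profile is \emph{$n$-slow} if $|a_x|\le1/n$ for all $x$ and $|W|\le4n$. In that case $1-\lambda$ is also $n$-slow.
Norms of maps acting on states are those induced by $\|\cdot\|_1$.
By \eqref{eq:lindblad} we have $\|\cJ_e\|\le1$ and $\|\cL_e\|\le2$, also after tensoring with an identity.

In the classical case we realise $\Phi^\lambda$ by the usual graphical construction.
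Each edge $e$ rings at the times of a Poisson process of rate $\lambda_e$, and at each ring its endpoints are updated according to $P_e$, using an independent mark.
The \emph{record} of an edge is the list of its ring times, together with the values at its two endpoints just before and just after each ring.

In the quantum case we call a state \emph{$T$-shallow} if it has the form $\cE\Phi^\mu_t\sigma_0$, where $\sigma_0$ is a product state, $\mu$ is a profile, $t\le T$, and $\cE$ is a product of single-site channels.
In the classical case every state counts as $T$-shallow. Finally, set
\[
\eta(T,n)=
\begin{cases}
T^2n^{-1/4}&\text{in the classical case,}\\
T^3n^{-1/6}&\text{in the quantum case.}
\end{cases}
\]

\begin{lemma}\label{lem:split}
Let $T\ge1$, let $\lambda$ be $n$-slow, and let $\sigma$ be $T$-shallow. Then
\begin{equation}\label{eq:split}
\big\|\Phi_T\sigma-\Phi^{1-\lambda}_T\Phi^\lambda_T\sigma\big\|_1\lesssim\eta(T,n).
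\end{equation}
In the classical case, let moreover $F$ be a set of edges at distance at least $2$ from every edge on which $\lambda\ne0$.
Then \eqref{eq:split} also holds for the joint laws of the final configuration and the records of the edges in $F$, taken during $\Phi_T$ and during $\Phi_T^{1-\lambda}$, respectively.
\end{lemma}

\begin{example}\label{ex:discrete}
Clocks cannot be slowed down in discrete time, and, as noted in \cite{Gop}, the conclusion of Theorem \ref{thm:main} then fails.
For a simple instance, give each site two bits $(\alpha_x,\beta_x)$.
In one step, replace every $\alpha_x$ by $\beta_x+\beta_{x+1}$ modulo $2$ and every $\beta_x$ by a fresh fair bit.
After two steps the law is stationary: $\alpha$ is uniform among the strings of even parity, and $\beta$ is uniform and independent of $\alpha$.
Hence $I(A:C|B)=\log2$ for every partition as in the theorem.
\end{example}

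We will also need the Lieb--Robinson bound for Markovian dynamics \cite{Pou,BK}.
Since we use it with some extra maps inserted, we recall the standard argument.

\begin{lemma}\label{lem:LR}
Let $D\subset\Lambda$, and let $\Theta$ be a finite composition of maps of the following kinds:
\begin{enumerate}
\item[(a)] maps $\ee^{u\cL'}$, with generators $\cL'$ of the form \eqref{eq:main}--\eqref{eq:lindblad} and durations $u$ adding up to $t$;
\item[(b)] products of single-site channels;
\item[(c)] maps $Z\mapsto OZO'$, with $O,O'$ supported in $D$ and of norm at most $1$.
\end{enumerate}
Let $\Theta'$ be obtained by deleting the term of one edge $e$ from all the generators. Then for every state $\sigma$
\[
\|(\Theta\sigma-\Theta'\sigma)_D\|_1\le\exp\big(17t-\dist(e,D)\big).
\]
\end{lemma}
\begin{proof}
Take an observable on $D$ of norm at most $1$, and let $H(u)$ be its evolution under the adjoint maps, $u$ being the elapsed duration. Then $\|H(u)\|\le1$.
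For an edge $f$ let $\beta_f(u)=\sup\|\cN H(u)\|$, where $\cN$ runs over the maps acting on $f$ with $\cN1=0$ and completely bounded norm at most $1$.
We claim that
\[
\beta_f(u)\le\exp\big(17u-\dist(f,D)\big).
\]
This is trivial if $f$ meets $D$. Otherwise $\beta_f$ vanishes initially and does not increase under (b) or (c).
During a step (a) starting at $u_0$, the map $\cN$ commutes with the terms of all edges disjoint from $f$, and these generate a contraction semigroup. Hence
\[
\beta_f(u)\le\beta_f(u_0)+2\int_{u_0}^u\sum_{g\cap f\ne\emptyset}\beta_g(v)\,dv .
\]
Gronwall's inequality for $\max_f\ee^{\dist(f,D)}\beta_f$ gives the claim, as $6\ee<17$.
By Duhamel's formula, deleting $e$ changes $H(t)$ by at most $2\int_0^t\beta_e(u)\,du$.
\end{proof}

\begin{remark}\label{rem:local}
Suppose that all edges carry the same term and that rapid mixing holds on cycles of all lengths, with the same constants.
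Let $X$ be a union of at most two arcs, $t>0$, and $d=\lceil18t\rceil$.
Shorten each component of $\Lambda\setminus X$ to at most $2d+2$ sites by removing its middle part.
Delete the edges along which one has cut in the long cycle, and those along which one has glued in the short one.
The two evolutions then agree on $X$, so Lemma \ref{lem:LR} gives
\[
\eps_X(t)\le12\ee^{-t}+2(|X|+4d+4)^\kappa\ee^{-\gamma t}.
\]
This is local rapid mixing, with different constants.
\end{remark}

\subsection{Proof of Lemma \ref{lem:split}}
Terms on disjoint edges commute, so a summation by parts gives
\begin{equation}\label{eq:parts}
\cK:=[\cL_\lambda,\cL]=\sum_{x\in W}a_x\,[\cL_{x^-},\cL_{x^+}],\qquad \|\cK\|\le32.
\end{equation}
For $s\in[0,1]$ let $\nu=1-(1-s)\lambda$, a profile with values in $[s,1]$.
The maps $\Phi_T^{\nu}\Phi^\lambda_{(1-s)T}$ interpolate between $\Phi^{1-\lambda}_T\Phi^\lambda_T$ and $\Phi_T$.
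With $g(t)=\Phi^\nu_{T-t}\cL_\lambda\Phi^\nu_t$, their derivative in $s$ is
\[
\Big(\int_0^T\big(g(t)-g(0)\big)\,dt\Big)\Phi^\lambda_{(1-s)T}.
\]
Since $[\cL_\lambda,\cL_\nu]=\cK$, we have $g'(t)=\Phi^\nu_{T-t}\cK\Phi^\nu_t$, and therefore
\begin{equation}\label{eq:duhamel}
\big\|\Phi_T\sigma-\Phi^{1-\lambda}_T\Phi^\lambda_T\sigma\big\|_1
\le T\int_0^1\!\!\int_0^T\|\cK\omega\|_1\,dt\,ds,
\qquad \omega=\Phi^\nu_t\Phi^\lambda_{(1-s)T}\sigma .
\end{equation}

To include the records, condition on the ring times of the edges in $F$, whose rate is $1$ for every $s$.
The recorded values can then be stored in a finite register.
The terms of $F$ disappear from $\cL_\nu$, which does not affect \eqref{eq:parts}.
They are replaced by stochastic matrices acting at fixed times on an edge of $F$ and on the register.
These commute with $\cL_\lambda$, so $g$ is continuous across those times.
Hence \eqref{eq:duhamel} remains true, with $\omega$ now the conditional law of the configuration and the register at time $t$.

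We claim that for $0<\tau\le\min(1,t)$
\begin{equation}\label{eq:LLN}
\|\cK\omega\|_1\lesssim
\begin{cases}
\tau+(s\tau)^{-1}n^{-1/2}&\text{in the classical case,}\\
\tau+(s\tau)^{-2}(T/n)^{1/2}&\text{in the quantum case.}
\end{cases}
\end{equation}
Granting this, let $\tau_s=s^{-1/2}n^{-1/4}$ and $\tau_s=s^{-2/3}(T/n)^{1/6}$, respectively.
For $t\ge\tau_s$ we get $\|\cK\omega\|_1\lesssim\tau_s$, from \eqref{eq:LLN} if $\tau_s\le1$ and from \eqref{eq:parts} otherwise.
For $t<\tau_s$ we use \eqref{eq:parts}.
The right-hand side of \eqref{eq:duhamel} is then $\lesssim T^2\int_0^1\tau_s\,ds\lesssim\eta(T,n)$.
It remains to prove \eqref{eq:LLN}.

\medskip\noindent\emph{The classical case}

For $x\in W$ consider the four edges that meet $\bar x$, none of which is in $F$, during the time interval $(t-\tau,t]$.
Let $\Omega_x^0$ be the event that they do not ring.
Let $\Omega_x^\pm$ be the event that they ring exactly twice in total, once on $x^-$ and once on $x^+$, the later ring being on $x^\pm$.
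The events $\Omega_x^+$ and $\Omega_x^-$ have the same probability $p_x\ge\frac12\ee^{-4}(s\tau)^2$.

Let $\omega_x^0$ and $\omega_x^\pm$ be the laws at time $t$ conditioned on these events.
On each of them, all other updates in $(t-\tau,t]$ take place outside $\bar x$. Therefore
\[
\omega_x^--\omega_x^+=[P_{x^-},P_{x^+}]\,\omega_x^0=[\cL_{x^-},\cL_{x^+}]\,\omega_x^0 .
\]
Since $\|\omega-\omega_x^0\|_1\le8\tau$, it follows that
\[
\|\cK\omega\|_1\lesssim\tau+\E\Big|\sum_{x\in W}\frac{a_x}{p_x}\big(\mathbf 1_{\Omega_x^-}-\mathbf 1_{\Omega_x^+}\big)\Big|.
\]
The summands are centred and have variance $2a_x^2/p_x$, and those of $x$ and $y$ are independent if $\dist(x,y)\ge4$.
As $\sum_xa_x^2\le4/n$, this gives \eqref{eq:LLN}.

\medskip\noindent\emph{The quantum case}

Expand $[\cL_{x^-},\cL_{x^+}]$ using \eqref{eq:lindblad}.
Left and right multiplications commute, so the products containing both cancel.
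What remains is a signed sum of fourteen terms. Each of them is of the form
\begin{equation}\label{eq:monomial}
\cM_xZ=O_x'\,\cJ_{g_k}\cdots\cJ_{g_1}(O_xZ),
\end{equation}
or is the mirror image $Z\mapsto(\cM_xZ^*)^*$ of such a term.
Here $k\in\{0,1,2\}$, the $g_i=g_i(x)$ belong to $\{x^-,x^+\}$, and $O_x,O'_x$ are supported in $\bar x$ and have norm at most $1$.

It suffices to find, for each family \eqref{eq:monomial}, a scalar $z$ such that
\begin{equation}\label{eq:scalar}
\Big\|\sum_{x\in W}a_x\cM_x\omega-z\omega\Big\|_1\lesssim\tau+(s\tau)^{-2}(T/n)^{1/2}.
\end{equation}
Indeed, the same then holds for the mirror images, by taking adjoints.
So $\cK\omega$ is this close to a multiple of $\omega$, and $\tr\cK\omega=0$ shows that the multiple obeys the same bound.

Attach to each $x\in W$ a classical counter with values in $\{0,\dots,k\}$, initially $0$.
It moves from $i-1$ to $i$ when a jump occurs on $g_i(x)$, and stays put otherwise.
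Formally, we tensor each $\cJ_e$ with the channel that performs this update on the counters at the endpoints of $e$.
The new generator is again of the form \eqref{eq:lindblad}, and tracing out the counters gives back the old one.
Let $\hat\Phi$ be the channel that initialises the counters and then runs the new evolution, with profile $\nu$, for time $\tau$.
Let $Q_x$ be the projection onto the value $k$ of the counter at $x$, and let $\Psi_xZ$ be the partial trace of $Q_x\hat\Phi(Z)$ over the counters.
Decomposing according to the times at which this counter moves, we get
\[
\Psi_x=\prod_{i=1}^k\nu_{g_i}\int_{0<t_1<\dots<t_k<\tau}
\ee^{(\tau-t_k)\cL_\nu}\cJ_{g_k}\ee^{(t_k-t_{k-1})\cL^{(k)}}\cdots\cJ_{g_1}\ee^{t_1\cL^{(1)}}\,dt_1\cdots dt_k,
\]
where $\cL^{(i)}=\cL_\nu-\nu_{g_i}\cJ_{g_i}$. For $k=0$ this is read as $\Psi_x=\Phi_\tau^\nu$.

All the semigroups here are completely positive and trace nonincreasing, hence contractive.
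Their generators differ by at most $9$ in norm from $\sum_{e\cap\bar x=\emptyset}\nu_e\cL_e$, which commutes with every map acting on $\bar x$.
Write $\omega=\Phi^\nu_\tau\sigma'$ with $\sigma'=\Phi^\nu_{t-\tau}\Phi^\lambda_{(1-s)T}\sigma$, and put
\[
p_x=\frac{\tau^k}{k!}\prod_{i=1}^k\nu_{g_i}\ge\tfrac12(s\tau)^2 .
\]
Applying Duhamel's formula to each exponential, we obtain
\begin{equation}\label{eq:flag}
\big\|p_x^{-1}O'_x\Psi_x(O_x\sigma')-\cM_x\omega\big\|_1\lesssim\tau .
\end{equation}

Let $\psi$ be a purification of $\sigma'$ and $V$ a Stinespring isometry of $\hat\Phi$. Define the vectors
\[
\xi=V\psi,\qquad \xi_x=O'_xQ_xVO_x\psi,\qquad \zeta_x=\xi_x-\langle\xi,\xi_x\rangle\xi,
\]
all of norm at most $1$.
Tracing out everything but the original system turns $|\xi\rangle\langle\xi|$ into $\omega$ and $|\xi_x\rangle\langle\xi|$ into $O_x'\Psi_x(O_x\sigma')$.
With $z=\sum_xa_xp_x^{-1}\langle\xi,\xi_x\rangle$, we infer from \eqref{eq:flag} that
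\begin{equation}\label{eq:CS}
\Big\|\sum_{x}a_x\cM_x\omega-z\omega\Big\|_1\lesssim\tau+\Big\|\sum_xa_xp_x^{-1}\zeta_x\Big\|.
\end{equation}
Now $\langle\zeta_y,\zeta_x\rangle=\langle\xi_y,\xi_x\rangle-\langle\xi_y,\xi\rangle\langle\xi,\xi_x\rangle$, where
\[
\langle\xi_y,\xi_x\rangle=\tr\big[Q_y(O_y')^*O_x'Q_x\,\hat\Phi(O_x\sigma'O_y^*)\big],
\qquad
\langle\xi,\xi_x\rangle=\tr\big[O_x'Q_x\,\hat\Phi(O_x\sigma')\big].
\]
Since $\sigma$ is $T$-shallow, each of these is obtained from a product state by a composition as in Lemma \ref{lem:LR}, with $D=\bar x\cup\bar y$ and total duration at most $3T$.
If $\dist(x,y)\ge8$, delete a middle edge of each of the two arcs joining $x$ and $y$.
The system then falls into two independent parts, so the expression for $\langle\zeta_y,\zeta_x\rangle$ becomes zero. Consequently
\[
|\langle\zeta_y,\zeta_x\rangle|\lesssim\min\big(1,\ee^{51T-\dist(x,y)/2}\big).
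\]
The sum of this over $y$ is $\lesssim T$, so the square of the last norm in \eqref{eq:CS} is $\lesssim(s\tau)^{-4}T/n$.
This proves \eqref{eq:scalar}, and with it the lemma.\qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The setup}
We freely use the chain rule for conditional mutual information and strong subadditivity \cite{LR}.
The latter includes the fact that a channel applied to $Z'$ cannot decrease the conditional entropy $S(Z|Z')$.
We also use the Alicki--Fannes--Winter inequality \cite[Lem~2]{Win} in the following form.
If $Z,Z'\subset\Lambda$ are disjoint and $\|(\sigma-\sigma')_{ZZ'}\|_1\le\delta$, then
\begin{equation}\label{eq:AFW}
|S(Z|Z')_\sigma-S(Z|Z')_{\sigma'}|\lesssim\delta\,\big(1+|Z|+|\log\delta|\big).
\end{equation}

For random variables $U,V,Y$ with joint law $p$, where $Y$ takes finitely many values, set
\[
\Delta(U:V|Y)=\|p_{UVY}-p_{V|Y}\,p_{UY}\|_1=\E\big\|\Law(V|U,Y)-\Law(V|Y)\big\|_1 .
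\]
Pinsker's inequality gives $\Delta(U:V|Y)^2\le2I(U:V|Y)$.
If $p'$ is any law under which $U$ and $V$ are conditionally independent given $Y$, then
\begin{equation}\label{eq:four}
\Delta(U:V|Y)\le4\|p-p'\|_1 .
\end{equation}
To see this, pass from $p$ to $p'=p'_{V|Y}p'_{UY}$, then to $p'_{V|Y}p_{UY}$, and then to $p_{V|Y}p_{UY}$.
The three steps cost at most $1$, $1$ and $2$ times $\|p-p'\|_1$.

To obtain bounds that are uniform in $N$, we have to allow for sets $A,B,C$ that do not cover $\Lambda$.

\begin{assumption}\label{as:geo}
The cycle is divided into consecutive nonempty arcs $A^*,B^1,C^*,B^2$ with $|B^1|=|B^2|=r$.
We are given $A\subset A^*$ and $C\subset C^*$, and set $B=B^1\cup B^2$ and $X=ABC$.
The numbers $m,T$ satisfy $m\ge\max(|X|,3)$ and $T\ge\log m$.
\end{assumption}

The theorem will follow from the next two statements.

\begin{proposition}\label{prop:power}
Let Assumption \ref{as:geo} hold, and let $\rho$ be any state, not necessarily stationary, for which the quantity \eqref{eq:eps} satisfies $\eps_X(T)\le2m^{-3}$. Then
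\[
I(A:C|B)\lesssim T\,\eta(T,r).
\]
\end{proposition}

\begin{proposition}\label{prop:stretched}
In the classical case, let Assumption \ref{as:geo} hold, let $\rho$ be stationary, and suppose that $\eps_X(T)\le m^{-3}$. Then
\[
I(A:C|B)\lesssim m\Big(\eps_X(T)^{1/2}+\exp\big(-c\,r/T^{12}\big)\Big).
\]
\end{proposition}

\subsection{A recovery map}\label{sec:recovery}
We prove Proposition \ref{prop:power}.
Let $\lambda$ be $1$ on the edges meeting $A^*$, $0$ on the edges meeting $C^*$, and linear across $B^1$ and $B^2$. This profile is $r$-slow.
Let $\cE$ reset every site of $A^*$ to a fixed state. Note that $\cE$ commutes with $\Phi_T^{1-\lambda}$.

Take a product state $\sigma_0$.
We apply Lemma \ref{lem:split} first to $\lambda$ and $\sigma_0$, and then to $1-\lambda$ and $\cE\Phi^\lambda_T\sigma_0$.
Up to errors $\lesssim\eta(T,r)$ in trace norm, this gives
\begin{equation}\label{eq:key}
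\Phi_T^\lambda\cE\,\Phi_T\sigma_0
\approx\Phi_T^\lambda\cE\,\Phi_T^{1-\lambda}\Phi_T^\lambda\sigma_0
=\Phi_T^\lambda\Phi_T^{1-\lambda}\,\cE\Phi_T^\lambda\sigma_0
\approx\Phi_T\,\cE\Phi_T^\lambda\sigma_0 .
\end{equation}
The channel $\Phi_T^\lambda\cE$ acts on $A^*B$ and discards its input on $A^*$.
Followed by the partial trace over $A^*\setminus A$, it therefore defines a channel $\cR$ from $B$ to $AB$.
On $X$, both $\Phi_T\sigma_0$ and the right-hand side of \eqref{eq:key} are within $\eps_X(T)$ of $\rho$.
Since $\eta(T,r)\ge1/m$, we obtain
\begin{equation}\label{eq:recovery}
\|\cR\rho_{BC}-\rho_{ABC}\|_1\lesssim\eta(T,r).
\end{equation}

Applying \eqref{eq:AFW} directly would cost a factor $|C|$, which is too much.
Instead, let $C_1$ consist of the sites of $C$ within distance $50T$ of $B$, and let $C_2=C\setminus C_1$. Then
\begin{equation}\label{eq:twoterms}
I(A:C|B)\le I(A:C_1|BC_2)+I(AB:C_2).
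\end{equation}
For the first term,
\[
I(A:C_1|BC_2)\le S(C_1|ABC_2)_{\cR\rho_{BC}}-S(C_1|ABC_2)_\rho\lesssim T\,\eta(T,r).
\]
Here we used \eqref{eq:AFW} and \eqref{eq:recovery}, together with $|C_1|\lesssim T$ and $|\log\eta(T,r)|\lesssim T$.

If $C_2$ is nonempty, there are two edges in $C^*$, at distance at least $20T$ from $ABC_2$, whose removal separates $C_2$ from $AB$.
Deleting them turns $(\Phi_T\sigma_0)_{ABC_2}$ into a product of a state on $AB$ and a state on $C_2$.
By Lemma \ref{lem:LR}, $\rho_{ABC_2}$ is within $2m^{-3}+2\ee^{-3T}\le4m^{-3}$ of this product.
By \eqref{eq:AFW}, the second term in \eqref{eq:twoterms} is $\lesssim m^{-2}\le\eta(T,r)$.\qed

\subsection{A hidden Markov representation}\label{sec:hidden}
We turn to Proposition \ref{prop:stretched}.
Set $n=\lceil n_0T^{12}\rceil$ and $k=\lfloor r/(10n)\rfloor$, where $n_0$ is a large constant depending only on $q$.
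We may assume $k\ge3$, since otherwise the claim follows from $I(A:C|B)\le m\log q$.

In each $B^i$ choose $2k$ consecutive arcs of $5n$ sites, called \emph{cells}, and group them into $k$ consecutive pairs, called \emph{blocks}.
The edges that leave a cell are called \emph{cuts}.
They divide $\Lambda$ into \emph{pieces}: the $4k$ cells and two outer arcs, containing $A^*$ and $C^*$.
Start the process from the product of the marginals of $\rho$ on the pieces, and run it for time $T$.
Denote the final configuration on the two outer arcs by $\alpha$ and $\beta$, and that on the union of the cells by $Y$.
We will show that
\begin{equation}\label{eq:goal}
\Delta(\alpha:\beta|Y)\lesssim\ee^{-ck}.
\end{equation}
This suffices. Indeed, if $\alpha$ and $\beta$ are conditionally independent given $Y$, then $I(A:C|B)=0$.
So \eqref{eq:goal} places $\rho_X$ within $\eps_X(T)+K\ee^{-ck}$ of a law with $I(A:C|B)=0$, and \eqref{eq:AFW} gives the proposition.

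For a block $j$, let $Y_j$ be its final configuration and $V_j$ the record of its middle cut.
Let $U_j^-$ and $U_j^+$ be the records of the cuts at its ends, facing $A^*$ and $C^*$, respectively.
Adjacent blocks share one of these.

The records separate the pieces from each other.
To make this precise, equip the set of records with the finite measure given by the Poisson law for the times and the counting measure for the values.
Given prescribed records of all cuts, let each piece evolve with its own initial state, rings and marks, overwriting its end sites at the recorded times with the recorded new values.
The joint density of the records and the final configuration is a product of two kinds of factors.
Each ring of a cut $e$ contributes a matrix element of $P_e$.
Each piece contributes the probability that its evolution shows the recorded old values and ends in the prescribed configuration.
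The density therefore has the form
\begin{equation}\label{eq:density}
f(\hat\alpha)\,g(\hat\beta)\prod_jh_j^-(U_j^-,V_j,Y_j)\,h_j^+(V_j,U_j^+,Y_j),
\end{equation}
with all factors in $[0,1]$.
Here $\hat\alpha$ consists of $\alpha$ and the records of the two cuts bounding its arc, and similarly for $\hat\beta$.

\begin{lemma}\label{lem:block}
If $n_0$ is large enough, then $\Delta\big((U_j^-,U_j^+):V_j\,\big|\,Y_j\big)\le2^{-10}$ for every block $j$.
\end{lemma}
\begin{proof}
The implicit constants in this proof do not depend on $n_0$.
Let $Z$ be one of the two cells of the block. Divide it into five arcs of $n$ sites, and call the middle one $D_Z$.
Let $\lambda^Z$ be the profile that is $1$ on the edges meeting $D_Z$, linear across the second and the fourth arc, and $0$ on all edges meeting the complement of the three middle arcs.
By stationarity and two applications of Lemma \ref{lem:split},
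\[
\Phi_T^{\lambda^Z}\rho=\Phi_T^{\lambda^Z}\Phi_T\rho
\approx\Phi_T^{\lambda^Z}\Phi_T^{1-\lambda^Z}\Phi_T^{\lambda^Z}\rho
\approx\Phi_T\Phi_T^{\lambda^Z}\rho .
\]
Since $Z\subset X$ and $n\le m$, it follows that
\begin{equation}\label{eq:invariant}
\|\Phi_T^{\lambda^Z}\rho_Z-\rho_Z\|_1\lesssim T^2n^{-1/4}.
\end{equation}

Next, delete an edge at distance at least $20T$ from $Z$, and insert in its place an arc of $n$ trivial sites.
By Lemma \ref{lem:LR}, the modified system has $\eps_Z(T)\le2m^{-3}$.
Apply Proposition \ref{prop:power} to it, with $D_Z$ and the trivial arc as $B^1$ and $B^2$.
The conditional mutual information between the two components of $Z\setminus D_Z$, given $D_Z$, is then $\lesssim T^3n^{-1/4}$.
By Pinsker's inequality there is a law $\rho_Z'$ under which these components are conditionally independent given $D_Z$, and
\begin{equation}\label{eq:markov}
\|\rho_Z-\rho_Z'\|_1\lesssim(T^3n^{-1/4})^{1/2}\le n_0^{-1/8}.
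\end{equation}

Let $\lambda$ be the sum of the profiles of the two cells. It is $n$-slow.
We use Lemma \ref{lem:split}, with $F$ the three cuts of the block, and then \eqref{eq:invariant} and \eqref{eq:markov}.
This shows that the law of $(U_j^-,V_j,U_j^+,Y_j)$ changes by $\lesssim n_0^{-1/8}$ if we replace the initial laws $\rho_Z$ of the two cells by $\rho_Z'$ and run the process with the profile $1-\lambda$.

In this new process the two arcs $D_Z$ are frozen.
Given their values, the two components of the rest of the cycle start independently and do not interact.
One of them contains the middle cut, and the other contains the two end cuts.
Conditioning further on parts of their final configurations preserves independence.
So $V_j$ and $(U_j^-,U_j^+)$ are conditionally independent given $Y_j$, and we conclude by \eqref{eq:four}.
\end{proof}

\subsection{Exchanging replicas}\label{sec:replicas}
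We now prove \eqref{eq:goal}.
Take two copies of the process that have the same $Y$ and are conditionally independent given $Y$, and mark the second one by primes.
Suppressing the dependence on $Y$, set
\[
H_j(u,w)=\int h_j^-(u,v)\,h_j^+(v,w)\,dv,
\]
and define the parallel and the crossed weight of block $j$ by
\[
\pi_j=H_j(U_j^-,U_j^+)\,H_j(U_j'^-,U_j'^+),\qquad
\chi_j=H_j(U_j^-,U_j'^+)\,H_j(U_j'^-,U_j^+).
\]
By \eqref{eq:density}, after integrating out the middle records, the two copies have conditional density proportional to
$f(\hat\alpha)f(\hat\alpha')g(\hat\beta)g(\hat\beta')\prod_j\pi_j$.
In particular, $\theta_j=\chi_j/\pi_j$ is almost surely well defined.
With the convention $0/0=0$, put
\[
b_i=\prod_{j\subset B^i}\frac{\pi_j-\chi_j}{\pi_j+\chi_j},\qquad i=1,2.
\]

\medskip\noindent\emph{Reduction to the products $b_i$}

Fix $i$. In this paragraph all products run over the blocks of $B^i$, and $\int$ denotes integration over the records, in both copies, of the $k-1$ cuts between these blocks.
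Let $\Pi_i=\int\prod_j\pi_j$, and let $\Xi_i$ be the same function with the two records at the end facing $C^*$ exchanged.

Exchanging the two copies at one end of a block swaps $\pi_j$ and $\chi_j$, while exchanging them at both ends changes neither.
Given a set $J$ of blocks, exchange the copies at those block ends that are separated from $A^*$, along $B^i$, by an odd number of blocks of $J$.
This leaves $|b_i|$ unchanged and shows that
\begin{equation}\label{eq:parity}
\int\prod_{j\in J}\chi_j\prod_{j\notin J}\pi_j=
\begin{cases}\Pi_i&\text{if $|J|$ is even,}\\ \Xi_i&\text{if $|J|$ is odd.}\end{cases}
\end{equation}
Let $w_+$ and $w_-$ be the sums of these integrands over the even and the odd sets $J$.
Then $w_\pm=\frac12(1\pm b_i)\prod_j(\pi_j+\chi_j)$, and so $w_+-w_-\le2|b_i|w_+$.
Integrating, and using the same exchanges on the right-hand side, we find
\begin{equation}\label{eq:PiXi}
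\Pi_i-\Xi_i\le2\int|b_i|\prod_j\pi_j .
\end{equation}

Given $Y$, the densities of $(\hat\alpha,\hat\alpha',\hat\beta,\hat\beta')$ and of $(\hat\alpha,\hat\alpha',\hat\beta',\hat\beta)$ are the same function multiplied by $\Pi_1\Pi_2$ and by $\Xi_1\Xi_2$, respectively.
Moreover, $\Delta(\alpha:\beta|Y)$ is the distance between the laws of $(\alpha,\beta,Y)$ and $(\alpha,\beta',Y)$.
The distance between two probability densities is twice the integral of the positive part of their difference, and
\[
(\Pi_1\Pi_2-\Xi_1\Xi_2)_+\le(\Pi_1-\Xi_1)_+\Pi_2+\Pi_1(\Pi_2-\Xi_2)_+ .
\]
Together with \eqref{eq:PiXi}, this gives
\begin{equation}\label{eq:reduction}
\Delta(\alpha:\beta|Y)\le4\,\E|b_1|+4\,\E|b_2|.
\end{equation}
The factors of $|b_i|$ are $|1-\theta_j|/(1+\theta_j)\le1$, so we need many $\theta_j$ that are neither very small nor very large.
Number the blocks of $B^i$ consecutively by $1,\dots,k$.
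Call those with an even number smaller than $k$ \emph{selected}. There are $k'=\lfloor(k-1)/2\rfloor$ of them.

\medskip\noindent\emph{Few ratios are large}

By \eqref{eq:parity}, $\E\prod_{j\in J}\theta_j\le1$ whenever $J$ is a set of blocks of $B^i$ of even size.
The probability that $\theta_j>2^8$ for all $j\in J$ is thus at most $2^{-8|J|}$.
Take a union bound over the even sets of at least $k'/4-1$ selected blocks.
It shows that, outside an event of probability $2^{8-k'}$, fewer than $k'/4$ selected blocks have $\theta_j>2^8$.

\medskip\noindent\emph{Few ratios are small}

By \eqref{eq:density}, the conditional law of $V_j$ given $(U_j^-,U_j^+,Y_j)$ has density
\[
\phi_j(v)=h_j^-(U_j^-,v)\,h_j^+(v,U_j^+)\big/H_j(U_j^-,U_j^+).
\]
Call block $j$ \emph{bad} for a copy if this law is at distance more than $1/2$ from $\Law(V_j|Y_j)$.
If the block is bad for neither copy, then $\|\phi_j-\phi_j'\|_1\le1$.
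In that case the Cauchy--Schwarz inequality, applied to the two integrals defining $\chi_j$, gives
\begin{equation}\label{eq:lower}
\theta_j\ge\Big(\int\sqrt{\phi_j\phi_j'}\,dv\Big)^2\ge\Big(\int\min(\phi_j,\phi_j')\,dv\Big)^2\ge\frac14 .
\end{equation}

Being bad concerns one copy only, and each copy has the law of the original process.
By Lemma \ref{lem:block}, a given block is bad with probability at most $2^{-9}$.
For a selected block $j$, let $\Omega_j$ be the event that it is bad, or that in one of the two neighbouring cells all $5n-1$ inner edges ring one after the other in the direction of the block.
The second alternative has probability at most $2T^{5n-1}/(5n-1)!$, which is below $2^{-9}$ for large $n_0$.
If it does not occur, nothing outside the block and its two neighbouring cells influences $(U_j^-,U_j^+,Y_j)$.

Hence $\Omega_j$ is determined by the initial values, rings and marks within these four cells.
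For different selected blocks these groups of cells are disjoint.
The events $\Omega_j$ are therefore independent, and each has probability at most $2^{-8}$.
For either copy, the probability that at least $k'/4$ selected blocks are bad is at most $2^{k'}2^{-2k'}=2^{-k'}$.

\medskip
Combining the last two steps, outside an event of probability $258\cdot2^{-k'}$ at least $k'/4$ blocks of $B^i$ satisfy $1/4\le\theta_j\le2^8$. Therefore
\[
\E|b_i|\le258\cdot2^{-k'}+(255/257)^{k'/4}.
\]
By \eqref{eq:reduction} this proves \eqref{eq:goal}, and hence Proposition \ref{prop:stretched}.\qed

\subsection{Summing over scales}\label{sec:finish}
Consider sets as in Assumption \ref{as:geo}, and suppose that $\eps_X(t)\le m^\kappa\ee^{-\gamma t}$ for all $t$.
Both propositions then apply for every $T\ge T_0:=\max\big(1,(\kappa+3)/\gamma\big)\log m$.
In the quantum case, Proposition \ref{prop:power} with $T=T_0$ gives
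\begin{equation}\label{eq:finalq}
I(A:C|B)\lesssim(\log m)^4\,r^{-1/6}.
\end{equation}
In the classical case we have
\begin{equation}\label{eq:finalc}
I(A:C|B)\le m^K\exp(-c\,r^{1/13}).
\end{equation}
Indeed, if $r^{1/13}\ge T_0$, this is Proposition \ref{prop:stretched} with $T=r^{1/13}$.
Otherwise it follows from $I(A:C|B)\le m\log q$.

Now take a partition as in Theorem \ref{thm:main}.
Moving sites from $B$ to $A$ does not decrease $I(A:C|B)$, so we may assume $|B^1|=|B^2|=r$.
Under rapid mixing, \eqref{eq:finalq} and \eqref{eq:finalc} with $m=N$ are the asserted bounds.

Assume local rapid mixing.
For $l\ge0$, let $A_l$ and $C_l$ consist of the sites of $A$ and $C$ within distance $(2^l-1)r$ of $B$, so that $A_0=C_0=\emptyset$.
By the chain rule,
\[
I(A:C|B)=\sum_{l\ge0}\Big(I(A_{l+1}\setminus A_l:C_{l+1}\,|\,BA_l)+I(A_l:C_{l+1}\setminus C_l\,|\,BC_l)\Big).
\]
In each nonzero term, the conditioning set consists of two arcs of $2^lr$ sites that separate the other two sets.
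The three sets together form a union of at most two arcs, with at most $8\cdot2^lr$ sites.
So \eqref{eq:finalq} and \eqref{eq:finalc} apply with $2^lr$ in place of $r$ and with $m=16\cdot2^lr$.
Summing over $l$ gives the bounds $K(\log2r)^4r^{-1/6}$ and $K\exp(-c\,r^{1/13})$, respectively.
This finishes the proof of Theorem \ref{thm:main}.\qed

\end{document}
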